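# Stability of half-spaces for product measures is decided in dimension three: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe, Bianchini and Colesanti proved that, for powers of an even measure $e^{\psi}dx$ with $\psi''<0$, the stability of a non-coordinate half-space in any dimension $n\ge3$ reduces to dimension three. We prove this by induction from one identity. It writes the second variation in dimension $n+1$ as a second variation in dimension $n$, plus an average of second variations in dimension three, plus the integral of a square. The proof uses only calculus, and it needs neither evenness nor log-concavity.

## 1. The theorem

Let $d\mu=e^{\psi(s)}ds$ be a probability measure on $\mathbb R$, with $\psi\in C^2(\mathbb R)$. Consider a half-space
$$H=\{x\in\mathbb R^n:\langle x,v\rangle<t\},\qquad |v|=1,\quad n\ge 2 .$$
It is a *coordinate* half-space if $v$ has only one nonzero entry. Let $\sigma$ be the area measure on $\partial H$, weighted by $e^{\psi(x_1)+\dots+\psi(x_n)}$.

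We use the definitions of [1], which come from the variation formulas of [5]. The half-space is *stationary* for $\mu^n$ if
$$\sum_k v_k\psi'(x_k)\quad\text{is constant on }\partial H. \tag{1}$$
It is *stable* if it is stationary and
$$\int_{\partial H}\Big(|\nabla u|^2+u^2\sum_k v_k^2\psi''(x_k)\Big)\,d\sigma\ge0
\quad\text{for all }u\in C_c^\infty(\partial H)\text{ with }\int u\,d\sigma=0. \tag{2}$$

**Theorem.**

**(a)** *Suppose that $\mu$ is not Gaussian. If a non-coordinate half-space is stationary, and in particular if it is stable, then $v$ has exactly two nonzero entries, and they have the same absolute value.*

**(b)** *Let $P\subset\mathbb R^2$ be a half-plane and let $n\ge3$. Then $P\times\mathbb R^{n-2}$ is stable for $\mu^n$ if and only if $P\times\mathbb R$ is stable for $\mu^3$. In that case $P$ is stable for $\mu^2$.*

After a permutation of the coordinates, every half-space allowed by (a) has the form treated in (b).

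### Previous work

For even $\psi$ with $\psi''<0$, this is the main theorem of Barthe, Bianchini and Colesanti [1, Theorem 3.8]. The exclusion of coordinate half-spaces in (a) is implicit there, since those can be stable and are treated in [1, Theorem 3.4].

Their proof of (b) rests on a tensorization theorem for weighted Poincaré inequalities [1, Theorem 2.1]. To prove its harder direction, they restrict to large cubes and obtain a minimizer of a Rayleigh quotient by compactness, using the positivity of the weight $-\psi''$. They then average its Euler–Lagrange equation over the extra variables, distinguish whether the averaged minimizer vanishes, and let the cubes grow. They also use the tensorization of the spectral gap.

I know of no other proof of (b). Analogous results for cylinders over closed constant mean curvature hypersurfaces were proved by Souam [6, Theorem 3.3] and Vernadakis [7, Proposition 3.1], using the spectral decomposition of a product.

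### What is new

The new contribution is the proof of (b), which also removes the assumptions that $\psi$ is even and that $\psi''<0$.

We split an arbitrary test function into its average over one coordinate and a remainder. This splitting is classical: it underlies the Efron–Stein inequality [4] and the tensorization of Poincaré inequalities [2, §4.3]. The observation here is that *the slices of the remainder are already admissible test functions for the three-dimensional problem*. Dimensions can therefore be compared directly. No minimizer, differential equation, spectral gap or intermediate stability criterion is needed.

The proof of (a) is the argument of [1], condensed.

Section 2 is the entire proof. Section 3 is not needed for the theorem. It recovers the explicit criteria of [1] and their example showing that "three" cannot be replaced by "two".

## 2. Proof

### Part (a)

Suppose $v_iv_j\ne0$ with $i\ne j$. Differentiating (1) along the tangent vector $v_je_i-v_ie_j$ gives
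$$\psi''(x_i)=\psi''(x_j)\qquad\text{on }\partial H.$$

If $v$ has a third nonzero entry, then $(x_i,x_j)$ ranges over all of $\mathbb R^2$, so $\psi''$ is constant.

If there is no third nonzero entry and, say, $|v_i|<|v_j|$, then $\psi''=\psi''\circ T$ for the contraction $T(s)=(t-v_is)/v_j$. Every orbit of $T$ converges to its fixed point, so the continuous function $\psi''$ is again constant.

In both cases $\mu$ is Gaussian. ∎

### Part (b)

For $P\times\mathbb R^m$, condition (1) involves only the first two coordinates, so it does not depend on $m$. It remains to consider (2).

Parametrize the line $\partial P$ by arc length $y$, and from now on write $x\in\mathbb R^m$ for the other coordinates. Then $\sigma=\nu\otimes\mu^m$, where $\nu$ is the weighted length on $\partial P$. The left side of (2) is
$$Q_m(u)=\int\big(|\nabla u|^2-\Theta(y)\,u^2\big)\,d\nu(y)\,d\mu^m(x),$$
where the continuous function $\Theta$ does not depend on $m$. For $m\geq 0$, condition (2) is the statement
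$$Q_m(u)\ge0\quad\text{for all }u\in C_c^\infty(\mathbb R^{1+m})\text{ with }\int u\,d\nu\,d\mu^m=0. \tag{$S_m$}$$
It suffices to prove that $(S_{m+1})$ implies $(S_m)$, and that $(S_1)$ and $(S_m)$ together imply $(S_{m+1})$.

**Test functions.** Call a smooth function $u(y,x)$ *admissible* if it and each of its derivatives are bounded, it vanishes outside some strip $|y|\le L$, and $\int u\,d\nu\,d\mu^m=0$. The usual cutoff shows that $(S_m)$ is equivalent to $Q_m\ge0$ on admissible functions.

Indeed, fix $\chi\in C_c^\infty(\mathbb R^m)$ with $\chi(0)=1$, and $\varphi\in C_c^\infty(\mathbb R^{1+m})$ with $\int\varphi\,d\nu\,d\mu^m=1$. For admissible $u$, put
$$u_R=\chi(x/R)\,u-\varphi\int\chi(x/R)\,u\,d\nu\,d\mu^m .$$
This is a test function for $(S_m)$. As $R\to\infty$, we have $u_R\to u$ and $\nabla u_R\to\nabla u$ pointwise and boundedly. All these functions vanish outside a fixed strip, on which $1+|\Theta|$ is integrable. Hence $Q_m(u_R)\to Q_m(u)$.

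**Going down.** An admissible function, regarded as a function of one more variable, remains admissible and has the same value of $Q$. So $(S_{m+1})$ implies $(S_m)$.

**Going up.** Let $u(y,x,z)$ be admissible on $\mathbb R\times\mathbb R^m\times\mathbb R$, and set
$$g(y,x)=\int u(y,x,z)\,d\mu(z),\qquad h=u-g .$$
Then $g$ is admissible on $\mathbb R^{1+m}$, and
$$\int h(y,x,z)\,d\mu(z)=0\qquad\text{for every }(y,x). \tag{3}$$
By (3), for every fixed $x$ the slice $h^x(y,z)=h(y,x,z)$ is admissible on $\mathbb R^2$.

Since $g$ does not depend on $z$, (3) and its derivatives in $(y,x)$ show that the cross terms $\Theta gh$ and $\nabla g\cdot\nabla h$ integrate to zero. Thus $Q_{m+1}(u)=Q_m(g)+Q_{m+1}(h)$, that is,
$$\boxed{\;Q_{m+1}(u)=Q_m(g)+\int Q_1(h^x)\,d\mu^m(x)+\int|\nabla_xh|^2\,d\nu\,d\mu^{m+1}.\;} \tag{4}$$
Under $(S_m)$ and $(S_1)$, all three terms are nonnegative. This proves $(S_{m+1})$, and with it the theorem. ∎

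## 3. Complements

### The one-dimensional criterion

The argument above applies to any measure $\nu$ on $\mathbb R$ with positive continuous density and any locally integrable $\Theta$. In this generality it also yields [1, Theorem 2.1], without the assumption $\Theta>0$.

Let $\lambda$ be the spectral gap of $\mu$:
$$\lambda=\inf\Big\{\int a'^2\,d\mu\;:\;a\in W^{1,2}(\mu),\ \int a\,d\mu=0,\ \int a^2\,d\mu=1\Big\}. \tag{5}$$
By cutting off, mollifying and renormalizing, we may restrict the infimum to bounded smooth functions with bounded derivatives.

**Corollary.** *For $m\ge1$, $(S_m)$ holds if and only if $(S_0)$ holds and*
$$Q_0(w)+\lambda\int w^2\,d\nu\ge0\qquad\text{for all }w\in C_c^\infty(\mathbb R). \tag{6}$$

*Proof.* By Section 2 we may take $m=1$.

Assume $(S_1)$. Then $(S_0)$ holds. If $a$ is a function in (5) that is smooth and bounded with bounded derivatives, then $w(y)a(z)$ is admissible, so
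$$0\le Q_1(wa)=Q_0(w)+\int a'^2\,d\mu\int w^2\,d\nu .$$
Taking the infimum over $a$ gives (6).

Conversely, assume $(S_0)$ and (6), and split an admissible $u(y,z)$ as $g+h$. Then $Q_1(u)=Q_0(g)+Q_1(h)$ and $Q_0(g)\ge0$. By (3) and (5), we have $\int(\partial_zh)^2\,d\mu\ge\lambda\int h^2\,d\mu$ for each $y$. Therefore
$$Q_1(h)\ge\int\Big[Q_0\big(h(\cdot,z)\big)+\lambda\int h(y,z)^2\,d\nu(y)\Big]\,d\mu(z)\ge0$$
by (6). ∎

### Coordinate half-spaces

The induction in Section 2 is unchanged if the variable $y$ is omitted and $\Theta$ is the constant $-\psi''(t)$. Then $(S_m)$, for $m\ge1$, says that $(-\infty,t)\times\mathbb R^m$ is stable, and $(S_1)$ says that $-\psi''(t)\le\lambda$. Their equivalence is [1, Theorem 3.4].

### Dimension two does not suffice

We use the example of [1, Theorem 4.8], with a Cauchy–Schwarz estimate in place of the Sturm–Liouville argument given there. Let $\mu$ have the logistic density $f(s)=e^s/(1+e^s)^2$. It has variance $\pi^2/3$, and
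$$\psi''=-2f,\qquad \int f^2\,ds=\frac16,\qquad\int f^3\,ds=\frac1{30}.$$
The half-plane $P=\{x_1<x_2\}$ is stationary. Parametrizing its boundary by $(s,s)$ gives
$$d\nu=\sqrt2\,f^2\,ds,\qquad \sqrt2\,Q_0(w)=\int w'^2f^2\,ds-4\int w^2f^3\,ds .$$

*The half-space $P\times\mathbb R$ is not stable.* Applying (6) to cutoffs tending to $1$ would give $\lambda\ge2\int f^3/\int f^2=2/5$. But a linear function in (5) gives $\lambda\le3/\pi^2<2/5$.

*The half-plane $P$ is stable.* We use the Brascamp–Lieb inequality [3, Theorem 4.1]. It states that if $G\in C^2(\mathbb R)$, $G''>0$ and $e^{-G}$ is integrable, then for $w\in C_c^\infty(\mathbb R)$,
$$\int(w-c)^2e^{-G}\le\int\frac{w'^2}{G''}\,e^{-G},\qquad c=\frac{\int we^{-G}}{\int e^{-G}} .$$
Taking $e^{-G}=f^3$, so that $G''=6f$, we obtain
$$I:=\int(w-c)^2f^3\le\frac16\int w'^2f^2 .$$
Suppose that $\int wf^2=0$. Since $\int(w-c)f^3=0$, Cauchy–Schwarz gives
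$$\frac{c^2}{36}=\Big(\int(w-c)(f^2-5f^3)\Big)^2\le I\int(1-5f)^2f=\frac I6 .$$
Hence
$$\int w^2f^3=I+\frac{c^2}{30}\le\frac65\,I\le\frac15\int w'^2f^2,$$
and so $Q_0(w)\ge0$.
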